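\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks

\newcommand{\db}{\bar\delta}
\newcommand{\bs}{\bar\sigma}
\newcommand{\cD}{{\cal D}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cO}{{\cal O}}
\newcommand{\J}{{\sf J}}
\newcommand{\fp}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\Large\bf Black Hole Fluid Dynamics to Fourth Order\\[2mm] in 2+1 Dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive the complete nonlinear stress tensor, through fourth order in derivatives, of the 2+1 dimensional fluid that describes long-wavelength perturbations of a black brane in four-dimensional gravity with negative cosmological constant. The boundary metric is arbitrary. Complete results were previously available through second order. We obtain all seven third-order and all twenty-two fourth-order transport coefficients, and hence the equations of motion through fifth order. We also reduce the terms linear in the shear of a fluid with uniform vorticity and curvature, at all orders, to a single Riccati equation. At zero frequency this gives the shear and Hall viscosities in closed form.
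\end{abstract}

\section{Introduction}

Slowly varying deformations of a black brane in anti-de Sitter space evolve like a relativistic fluid. The state is specified by a temperature $T$ and a velocity $u^\mu$ on the conformal boundary, and Einstein's equations reduce to
\begin{equation}
\nabla_\mu T^{\mu\nu}=0 , \label{cons}
\end{equation}
where $T^{\mu\nu}$ is a series in derivatives of $T$, $u^\mu$ and the boundary metric. Bhattacharyya, Hubeny, Minwalla and Rangamani \cite{bhmr} showed how to generate this series and computed it to second order for a five-dimensional bulk (see also \cite{brsss}).

Van Raamsdonk \cite{mvr} obtained the second-order stress tensor for a four-dimensional bulk. He suggested that such black holes might display the inverse cascade of two-dimensional turbulence, which was later seen numerically \cite{clmrs,acl}. The second-order result was extended to all dimensions in \cite{hy,blmms}, in the latter case with a curved boundary.

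Beyond second order, the results we are aware of are partial. The third-order structures were classified in \cite{gk,diles}, where some combinations of coefficients were fixed from dispersion relations, two-point functions and special flows. Linearized flows \cite{bl,aabgt,arnaudo} and boost-invariant flow \cite{hjw} have been treated to high order, and cubic interactions of hydrodynamic modes were recently computed and compared with the second-order theory in \cite{acv}. In 2+1 dimensions, exact solutions constrain some higher coefficients \cite{mppps,dfr}. The work closest to ours is that of Bernardi de Freitas and Reall \cite{dfr}. They introduced a spin-weighted formalism for these fluids and extracted certain four- and six-derivative coefficients from algebraically special metrics, but found that those metrics leave the three-derivative terms undetermined.

Here we compute the whole stress tensor at third and fourth order, with no assumption of symmetry or small amplitude. The method is to extend the formalism of \cite{dfr} to every surface of constant radius in the gauge of \cite{blmms}. The Newman--Penrose equations \cite{np} then become four short radial equations, exact in boundary derivatives, which can be iterated by hand. As in \cite{bhmr,mvr}, the expansion is a formal series, and we do not address its convergence.

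\subsection{Results}

We set the AdS radius and $8\pi G$ to one, and define $T$ and $u^\mu$ by the Landau condition $T^\mu{}_\nu u^\nu=-(4\pi T/3)^3u^\mu$. It is convenient to rescale the boundary metric, $g_{\mu\nu}\to(4\pi T/3)^2g_{\mu\nu}$, so that the energy density equals one everywhere. {\it All formulas below refer to this rescaled metric.} The tensor $T^{\mu\nu}$ in the original metric is recovered on multiplying by $(4\pi T/3)^5$.

Complete the unit vector $u$ to a frame with a complex null vector $m$, where $m\cdot u=0$ and $m\cdot\bar m=1$. Then
\begin{equation}
T^{\mu\nu}=\tfrac12\left(g^{\mu\nu}+3u^\mu u^\nu\right)+\Pi\,\bar m^\mu\bar m^\nu+\bar\Pi\,m^\mu m^\nu ,
\end{equation}
and we need only find the complex function $\Pi$. It is built from the shear, vorticity and transverse curvature,
\begin{equation}
\sigma=m^\mu m^\nu\nabla_\mu u_\nu,\qquad
\omega=i\,m^\mu\bar m^\nu\nabla_{[\mu}u_{\nu]},\qquad
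K=G_{\mu\nu}u^\mu u^\nu-3\omega^2+|\sigma|^2-\theta^2 ,
\end{equation}
where $G_{\mu\nu}$ is the boundary Einstein tensor and $\theta=\frac12\nabla\cdot u$. A quantity has spin $\J$ if it is multiplied by $e^{i\J\alpha}$ when $m\to e^{i\alpha}m$. On the components of tensors orthogonal to $u$, let $\delta$, $\db$ and $D+i\omega\J$ be the projected covariant derivatives along $m$, $\bar m$ and $u$. Thus $D$ is the time derivative in a frame rotating with the fluid.

Our main result is that $\Pi=\Pi^{(1)}+\dots+\Pi^{(4)}+\cO(\partial^5)$, with
\begin{align}
\Pi^{(1)}={}&-\sigma,\qquad\qquad \Pi^{(2)}=(1-B)D\sigma+2i\omega\sigma, \label{pi2}\\[1mm]
\Pi^{(3)}={}&2(B+B_2)D^2\sigma+4iB\,\omega D\sigma+\left(\tfrac23K+3\omega^2\right)\sigma\nonumber\\
&-\tfrac43\delta\db\sigma+i\delta^2\omega-\tfrac29(1+3B)|\sigma|^2\sigma, \label{pi3}\\[1mm]
\Pi^{(4)}={}&c_1D^3\sigma+ic_2\,\omega D^2\sigma+(c_3K+c_4\omega^2)D\sigma-\tfrac{2i}3\omega(K+6\omega^2)\sigma\nonumber\\
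&+\tfrac13\delta^2(K+6\omega^2)-2c_3\,\delta\db D\sigma\nonumber\\
&+\tfrac{8i}3\omega\,\delta\db\sigma+ic_5\,\delta\omega\,\db\sigma+ic_6\,\db\omega\,\delta\sigma+ic_7\,\sigma\,\delta\db\omega\nonumber\\
&+c_8\,\sigma\db^2\sigma+c_9\,\sigma\delta^2\bs+c_{10}\,\bs\delta^2\sigma+c_{11}(\db\sigma)^2+c_{12}\,\delta\sigma\,\delta\bs\nonumber\\
&+ic_{13}\,\omega|\sigma|^2\sigma+c_{14}|\sigma|^2D\sigma+c_{15}\,\sigma^2D\bs . \label{pi4}
\end{align}
The coefficients are
\begin{align}
c_1&=Z-4B_2-4B_3, & c_8&=-\tfrac13+2A+\tfrac{14}3B,\nonumber\\
c_2&=4A-4B+2B^2-8B_2, & c_9&=-\tfrac{14}9+6B,\nonumber\\
c_3&=\tfrac13(2\ln3-1), & c_{10}&=-\tfrac13+\tfrac23A+\tfrac83B,\nonumber\\
c_4&=-2-2A+10B, & c_{11}&=-\tfrac29-\tfrac43\ln 3,\nonumber\\
c_5&=2+2A+2B, & c_{12}&=-\tfrac{14}9+\tfrac43A+8B,\nonumber\\
c_6&=\tfrac23-2A-2B, & c_{13}&=\tfrac{14}9-\tfrac{20}3A+4B-4B^2,\nonumber\\
c_7&=\tfrac23-4A-4B, & c_{14}&=\tfrac8{27}-\tfrac{20}9A+\tfrac{28}9B-\tfrac23B^2+4B_2-2Z,\nonumber\\
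&& c_{15}&=-\tfrac{13}{27}-\tfrac{10}9A+\tfrac{14}9B-\tfrac23B^2+\tfrac43B_2+2Z. \label{coeffs}
\end{align}
Here
\begin{equation}
A=\frac{\pi}{3\sqrt3},\qquad B\equiv B_1=\frac{\ln3-A}{2},\qquad
1-\sum_{n\ge1}B_nt^n=\frac{\Gamma(\frac23)\,\Gamma(1-\frac t3)}{\Gamma(\frac23-\frac t3)}, \label{constants}
\end{equation}
so that $B_2\simeq0.04832$ and $B_3\simeq0.01379$. The constant $Z\simeq0.4231$ is the convergent integral of elementary functions given in (\ref{wints}).

The terms (\ref{pi2}) are the result of \cite{mvr}, whose tensors $\Sigma_1$ and $\Sigma_2$ have components $(D+2i\omega)\sigma$ and $-i\omega\sigma$. When expanded, (\ref{pi3}) and (\ref{pi4}) contain 7 and 22 monomials. These are all the parity-even monomials of spin two at these orders, once $D\omega$ and $DK$ are eliminated as in \cite{dfr}.

\subsection{Fluids with uniform vorticity}

The terms of the form $\omega^jK^kD^n\sigma$ can be treated to all orders. They give the linear response of a fluid with constant $\omega$ and $K$ to a shear obeying $\db\sigma=0$, and they are generated by the Riccati equation (\ref{riccati}). Those without time derivatives sum to
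\begin{equation}
\Pi=-\left(r_h^2+\omega^2-2i\omega r_h\right)\sigma, \label{resum}
\end{equation}
where $r_h$ is the root near $1$ of
\begin{equation}
\Delta_{\rm NUT}(r)=r^4+(K+6\omega^2)r^2-r-\omega^2(K+3\omega^2). \label{nut}
\end{equation}
The background is Taub--NUT--AdS, whose fluid interpretation is discussed in \cite{lpp,klp}. The real part of the coefficient gives the shear viscosity $\eta=\frac12(r_h^2+\omega^2)$. Its ratio to the horizon area density divided by $4G$ is $1/4\pi$ at every order in $\omega$ and $K$. The imaginary part is a dissipationless Hall viscosity of magnitude $|\omega|r_h$.

\subsection{String theory applications}

The calculation uses only classical gravity. Through AdS/CFT, it also gives the neutral hydrodynamics of any 2+1 dimensional conformal field theory whose dual has a consistent truncation to Einstein gravity. The theory on a large number of M2-branes is an example. Only the overall factor $1/8\pi G$ depends on the theory.

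\subsection{Outline}

In section 2 we derive the exact radial equations and solve them order by order. In section 3 we derive the formulas that relate the solution to the boundary stress tensor, and check the result in several ways.

\section{Construction of the perturbed solution}

\subsection{Unperturbed metric}

The uniform brane with unit energy density is
\begin{equation}
ds^2=-2u_\mu dx^\mu dr-\frac{\Delta}{r^2}(u_\mu dx^\mu)^2+r^2(\eta_{\mu\nu}+u_\mu u_\nu)dx^\mu dx^\nu ,
\end{equation}
where
\[
\Delta=r^4-r=r(r-1)q,\qquad q=r^2+r+1 .
\]
We look for solutions that reduce to this at zeroth order in derivatives, induce a given slowly varying metric on the boundary, and are smooth at $r=1$ at each order.

\subsection{Overview of perturbation theory}

With $a=m^\nu u^\mu\nabla_\mu u_\nu$, the boundary derivatives obey
\begin{equation}
[D,\delta]=aD-\theta\delta-\sigma\db+\chi\J,\qquad [\delta,\db]=-2i\omega D-K\J . \label{comm}
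\end{equation}
The Jacobi identity gives $\chi=(\db+\bar a)\sigma-(\delta+a)\theta$ and
\begin{equation}
D\omega+2\theta\omega=\im\db a,\qquad DK+2\theta K=2\re(\db+\bar a)\chi . \label{bianchi}
\end{equation}
The conservation equations (\ref{cons}) read
\begin{equation}
3\theta=-\sigma\bar\Pi-\bs\Pi,\qquad 3a=-2(\db+\bar a)\Pi , \label{eom}
\end{equation}
so $\theta$ and $a$ are of second order. We abbreviate
\[
v=\db\sigma,\qquad S=|\sigma|^2,\qquad N=\re\db v .
\]

In the bulk we take the gauge $g_{rr}=0$, $g_{r\mu}=-u_\mu$ of \cite{blmms}. The general inverse metric in this gauge is
\begin{equation}
g^{-1}=2\,\cD\,\partial_r+V\,\partial_r\partial_r+2M\bar M , \label{metric}
\end{equation}
with symmetrized products. The vector fields $\cD$ and $M$ are tangent to the surfaces of constant $r$, and $u_\mu\cD^\mu=-1$, $u_\mu M^\mu=0$. As $r\to\infty$ we require $\cD\to D$ and $rM\to\delta$.

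On each surface we extend $\cD$ and $M$ to spin-weighted quantities, choosing the spin connection so that the commutators take the form (\ref{comm}). This defines functions $(\cA,\Theta,\Sigma,\Omega,\cK)$ in place of $(a,\theta,\sigma,\omega,K)$. The radial commutators are
\begin{equation}
[\partial_r,M]=-hM-s\bar M+\chi_r\J,\qquad [\partial_r,\cD]=\bar YM+Y\bar M+\Phi\J , \label{radial}
\end{equation}
where $\Phi$ is imaginary and the phase of $M$ is chosen to make $h$ real. Write $h=R'/R$, with a prime for $\partial_r$. We fix the freedom to shift $r$ by requiring $R=r+\cO(1/r)$. The Jacobi identities containing $\partial_r$ give $\Omega=\omega/R^2$ and
\begin{align}
\Sigma'&=\cD s+(M+\cA)Y, \label{jac1}\\
\cA'&=-h\cA-s\bar\cA+2i\Omega Y,\qquad\quad
\Theta'+\Phi=\cD h+(M+\cA)\bar Y+\bar s\Sigma-s\bar\Sigma,\nonumber\\
\chi_r&=\bar Ms-Mh+2i\Omega Y,\qquad\quad
\cK'+2h\cK=2\re\bar M\chi_r-2i\Omega\Phi . \label{jac2}
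\end{align}
The metric is therefore determined by the four functions $R$, $V$, $Y$ and $s$.

\subsection{General structure of perturbation theory}

The vectors $l=-\partial_r$, $n=\cD+\frac12V\partial_r$, $M$ and $\bar M$ form a null tetrad for $-g$, which has the signature used in \cite{np}. Comparing commutators, we read off the spin coefficients
\begin{gather}
\kappa=0,\quad \epsilon=-\tfrac i2\Omega,\quad \rho=h-i\Omega,\quad \sigma_{\rm NP}=s,\quad
\tau=-\tfrac12(\cA+Y),\quad \bar\varpi=\bar\alpha+\beta=\tfrac12(\cA-Y),\nonumber\\
\mu=\Theta+\tfrac12V\rho,\quad \bar\lambda=\Sigma+\tfrac12Vs,\quad \bar\nu=\tfrac12(M+\cA)V,\quad
\gamma=-\tfrac14(V'+i\Omega V+2i\varphi).
\end{gather}
Here $\varpi$ is the coefficient usually called $\pi$. The spin connections contained in $\cD$ and $M$ are $i\varphi\J$ and $(\bar\alpha-\beta)\J$. Equations (4.2) of \cite{np}, with $\Phi_{ij}=0$ and $\Lambda=-\frac12$, then include
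\begin{align*}
\text{(a)}&& 0&=\rho'+\rho^2+|s|^2,\\
\text{(p)}&& M\tau-\tau^2&=\tfrac12(Vs)'+Vhs+(\cD+\Theta)s+\rho\Sigma,\\
\text{(b)}&& \Psi_0&=-s'-2\rho s,\\
\text{(c,k)}&& \Psi_1&=-\tau'+i\Omega\tau+\rho Y+s\bar Y=\bar Ms-M\rho+\rho\bar\varpi-s\varpi-2i\Omega\tau,\\
\text{(q)}&& \Psi_2&=1-\cD\rho-\tfrac12(V\rho)'+\bar M\tau-|\tau|^2-\rho\bar\mu-s\lambda,\\
\text{(l,f)}&& 1+2\re\Psi_2&=2\re(\mu\rho-\lambda s)-2V\Omega^2-\cK=\tfrac12V''-2\re(2\tau+\bar\varpi)\varpi,\\
\text{(i)}&& \bar\Psi_3&=-\bar\nu'+i\Omega\bar\nu-(\cD+\tfrac12V\partial_r+\tfrac i2\Omega V)\bar\varpi+Y\bar\mu+\bar Y\bar\lambda,\\
\text{(j)}&& \bar\Psi_4&=(M+2\cA-Y)\bar\nu-(\cD+\tfrac12V\partial_r-\tfrac12V'+2\Theta+V\bar\rho)\bar\lambda .
\end{align*}
Take the real part of (a), eliminate $\Psi_1$ from (c,k), eliminate $\re\Psi_2$ from (q) and (l), and combine (p) with (\ref{jac1}). With $P\equiv R^2(Vs+\Sigma)$, the result is the exact system
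\begin{align}
R''&=\omega^2/R^3-R|s|^2, \label{eqR}\\
Y'+(3h-4i\Omega)Y+s\bar Y&=2(\bar Ms-M\rho+\bar\rho\cA), \label{eqY}\\
(Vh)'+2V(h^2-\Omega^2)&=3+\cK-2\cD h-4h\Theta+2\re\bar M\tau-2|\tau|^2, \label{eqV}\\
P'&=2i\omega\Sigma-R^2\left[(\cD+2\Theta)s+M\cA+\tfrac12(\cA^2+Y^2)\right]. \label{eqP}
\end{align}
These are the $ll$, $lM$, $ln$ and $MM$ Einstein equations. As usual in a null gauge, the contracted Bianchi identities imply the $M\bar M$ equation and propagate the other three from infinity, where they become (\ref{eom}).

At each order the system is solved by quadratures. Let $r_h=1+\cO(\partial^2)$ be the zero of $V$, and let $R_h=R(r_h)$. Smoothness of $s$ fixes the integration constant in (\ref{eqP}):
\begin{equation}
P(r_h)=R_h^2\,\Sigma(r_h). \label{reg}
\end{equation}
The constants in (\ref{eqY}) and (\ref{eqV}) are fixed by the Landau condition. Write $[Q]_n$ for the coefficient of $r^{-n}$ in $Q$ at large $r$. We show in section 3 that this condition is
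\begin{equation}
[V]_1=-1+\cO(\partial^4),\qquad [Y]_3=\delta[V]_0+(D-i\omega)[Y]_2+\cO(\partial^4), \label{landau}
\end{equation}
and that the stress is $\Pi=-[P]_0+L+\cO(\partial^5)$, where
\begin{equation}
L=D^2\sigma+2i\omega D\sigma+\sigma(\db a-\delta\bar a)-2a(v-i\delta\omega)+\delta^2\theta-D\delta a+3\theta D\sigma+\sigma D\theta-2i\omega\theta\sigma . \label{dict}
\end{equation}
Since $R$, $V$ and $Y$ enter the equations for $P$ and $\Sigma$ with at least one more derivative, we need them only through third order.

The solution involves the functions
\begin{gather*}
G=\int_r^\infty\frac{dr}{q}=\frac2{\sqrt3}\arctan\frac{\sqrt3}{2r+1},\qquad
E=\int_r^\infty\frac{dr}{rq}=\frac12\ln\frac q{r^2}-\frac G2,\\
F=E+G,\qquad g=F'=-\frac{r+1}{rq},\qquad w=r-1+B-E .
\end{gather*}
They satisfy $G(1)=A$, $E(1)=B$, and
\[
\Delta g=1-r^2,\qquad r^2g=1/q-1,\qquad (1+r^2)g=-w' .
\]
We set $f=A+B$ and $C=2A+B$, and note that $A+2B=\ln3$.

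Let $\fp{Q}$ be the constant term of $\int_1^rQ\,dr$ at large $r$, with powers of $r$ and $\ln r$ discarded. Thus $[P]_0=P(1)+\fp{P'}$. Also $\fp{r^n}=-1/(n+1)$, except that $\fp{1/r}=0$. The numbers $q_n=\fp{r^n/q}$ follow from $q_{-1}=B$, $q_0=A$ and $q_{n+2}+q_{n+1}+q_n=\fp{r^n}$. Integration by parts then gives
\[
\begin{array}{c|cccccc}
n&1&0&-2&-3&-4&-5\\ \hline
\fp{r^nG}&\frac{B-A}2-\frac34&1-C&A-B&\frac{C-1}2&\frac16&\frac{A-B}4+\frac1{24}\\[1mm]
\fp{r^nE}&\frac14-\frac{\ln3}2&A-B&\ln3-1&\frac14-\frac{A-B}2&&
\end{array}
\]
as well as $\fp{1/q^2}=\frac13(2A-1)$, $\fp{r/q^2}=\frac13(1-A)$ and $\fp{G^2/r^4}=\frac13-B$. We also need
\begin{equation}
\fp{\frac w\Delta}=B+B_2,\qquad \fp{\frac w{rq}}=A-B+\frac{B^2}2,\qquad Z\equiv\int_1^\infty\frac{w^2}{\Delta}\,dr . \label{wints}
\end{equation}
The $B_n$ arise as the values at infinity of the functions $b_1=B-E$ and $b_{n+1}=\int_1^r b_n\,dr/\Delta$. Indeed, $1/\Delta=\frac13\partial_r\ln(1-r^{-3})$, so repeated integration by parts gives
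\[
\sum_{n\ge1}b_n(\infty)\,t^{n-1}=\int_1^\infty(1-r^{-3})^{-t/3}\,\frac{dr}{rq} .
\]
In the variable $r^{-3}$ this is a difference of two Beta integrals, and it reproduces (\ref{constants}).

\subsection{First order}

We denote the order in derivatives by a superscript. At first order $\Sigma'=P'=0$, so (\ref{reg}) gives
\[
\Sigma^{(1)}=P^{(1)}=\sigma,\qquad s^{(1)}=g\sigma,\qquad \Pi^{(1)}=-\sigma .
\]
Equations (\ref{eom}) and (\ref{bianchi}) then give $\theta^{(2)}=\frac23S$, $a^{(2)}=\frac23v$ and, at leading order,
\begin{equation}
D\omega=\tfrac23\im\db v-\tfrac43\omega S,\qquad DK=2N . \label{elim}
\end{equation}
In particular $D\omega$ is of third order.

\subsection{Second order}

Equations (\ref{jac1}), (\ref{eqP}) and (\ref{reg}) give
\begin{gather}
\Sigma^{(2)}=FD\sigma,\qquad P^{(2)}=(w+F)D\sigma+2i(r-1)\omega\sigma,\nonumber\\
s^{(2)}=g_2D\sigma+\frac{2i\omega\sigma}{rq},\qquad g_2=gF+\frac w\Delta .
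\end{gather}
The constant term of $P^{(2)}$ yields (\ref{pi2}), and hence $\theta^{(3)}=-\frac13(1-B)DS$. Since $(r^2-1)g_2=-(wF+F^2)'$, we have
\begin{equation}
\fp{g_2}=B+B_2-\tfrac12f^2,\qquad \fp{(r^2-1)g_2}=f^2-1 .
\end{equation}

Equation (\ref{eqY}) is $(r^3Y^{(2)})'=(2r^2g+\frac43r)v+2i\delta\omega$, with $[Y^{(2)}]_3=0$. Defining $X=-\int_r^\infty Y^{(2)}dr/r$, we find
\begin{align}
Y^{(2)}&=y\,v+\frac{2i\delta\omega}{r^2}, & y&=\frac2{3r}-\frac2{r^2}-\frac{2G}{r^3},\nonumber\\
X&=\xi\,v-\frac{i\delta\omega}{r^2}, & \xi&=\frac2{3r^2}-\frac23\Big(1-\frac1{r^3}\Big)G .
\end{align}
Equation (\ref{eqR}) gives
\begin{equation}
R^{(2)}=\frac{\omega^2}{2r}+jS,\qquad j=rE+\tfrac23(r-1)G-\tfrac23,\qquad j'=E+\tfrac23G-\frac{2r+1}{3q}.
\end{equation}

Integrating (\ref{radial}) and (\ref{jac2}) from infinity, we now obtain
\begin{align}
rM&=\delta+F(v\J-\sigma\db)+\cO(\partial^3),\nonumber\\
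\cD&=D+\bar X\delta+X\db+\left(\tfrac12\delta\bar X-\tfrac12\db X+\psi\right)\J+\cO(\partial^4),\nonumber\\
r\cA&=a+2i\omega X-F\sigma\bar a+\cO(\partial^4),\nonumber\\
\Theta&=\theta+(j/r)DS+\xi N+\cO(\partial^4),\qquad r^2\cK=K+2FN+\cO(\partial^4). \label{frame}
\end{align}
Here $\psi$ vanishes at infinity, and $\psi'$ is the third-order part of $\bar s\Sigma-s\bar\Sigma$:
\begin{equation}
\psi'=-\frac w\Delta(\bs D\sigma-\sigma D\bs)-\frac{4i\omega S}{rq}.
\end{equation}

\subsection{Third order}

\paragraph{Scalar equation.} We treat the second and third orders together. Define $\cM=R^3-VRR'^2-2r^2\Theta$. Multiply (\ref{eqV}) by $R^2R'$ and use (\ref{eqR}) and (\ref{jac2}). Up to $\cO(\partial^4)$,
\begin{align}
\cM'&=-r^2\left[\cK+3V\Omega^2-V|s|^2+\re\bar M(Y-\cA)\right]\nonumber\\
&=-K-3\omega^2\Big(1-\frac1{r^3}\Big)+(1-r^2)(gS+g_2DS)-2\Big(F-\frac1r-\frac G{r^2}\Big)N .
\end{align}
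By (\ref{landau}) and (\ref{frame}), $[\cM]_0=1+DS-2N$. At second order this gives
\begin{equation}
(R^2V)^{(2)}=(K+6\omega^2)r^2+\left[\Delta'j-2\Delta j'-r\left(r+\tfrac43r^2+2G+E\right)\right]S,
\end{equation}
and $[V]_0=K+5\omega^2-3S+\cO(\partial^3)$. Through third order,
\[
\cM(1)=1-K-\tfrac92\omega^2+(1+C)S+f^2DS-2CN .
\]
Since $R_h^3=\cM(1)+2\Theta(1)+\cO(\partial^4)$, we obtain
\begin{align}
R_h^2&=1-\tfrac23K-3\omega^2+\left(\tfrac{14}9+\tfrac23C\right)S+\tfrac23\left(f^2-2+\tfrac83B\right)DS+\left(\tfrac89-\tfrac43C\right)N+\cO(\partial^4),\nonumber\\
r_h&=1-\tfrac13(K+6\omega^2)+\left(\tfrac{13}9+\tfrac23A-\tfrac23B\right)S+\cO(\partial^3). \label{horizon}
\end{align}

\paragraph{Vector equation.} Let $p=rj'-j=\frac23G+(r+2)/3q$, so that $h^{(2)}=pS/r^2-\omega^2/r^3$. Equation (\ref{eqY}) becomes
\begin{align}
(r^3Y^{(3)})'={}&2r\,a^{(3)}+2r^2g_2\,\db D\sigma+4\Big(ry+r\xi+\frac rq+\frac13\Big)i\omega v+\Big(2rg+\frac{4r}q-2F\Big)i\sigma\db\omega\nonumber\\
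&-2(r^2gF+p)\,\bs\delta\sigma-\left(r^3gy+4r^2gF+2p+\tfrac43rF\right)\sigma\bar v . \label{Y3}
\end{align}
At leading order (\ref{comm}) gives $Dv=\db D\sigma-\bs\delta\sigma-2\sigma\bar v$ and $D\delta\omega=-\sigma\db\omega$. Condition (\ref{landau}) is therefore
\[
[Y^{(3)}]_3=\delta(K+6\omega^2)-2\db D\sigma+2i\omega v-2i\sigma\db\omega-\bs\delta\sigma+\sigma\bar v .
\]
We will need only the integral
\[
U\equiv\fp{Y^{(3)}/r}=\tfrac13[Y^{(3)}]_3-\tfrac13\fp{(1-r^{-3})(r^3Y^{(3)})'} .
\]
Integrated against $1-r^{-3}$, the six coefficient functions in (\ref{Y3}), signs included, give
\[
-3,\qquad 4f-4,\qquad -6,\qquad 3\ln3-\tfrac{11}2,\qquad 2-2\ln3,\qquad \tfrac{16}3-6f .
\]
Hence
\begin{align}
U={}&a^{(3)}+\tfrac13\delta(K+6\omega^2)+\tfrac23(1-2f)\db D\sigma+\tfrac83i\omega v+\left(\tfrac76-\ln3\right)i\sigma\db\omega\nonumber\\
&+\left(\tfrac23\ln3-1\right)\bs\delta\sigma+\left(2f-\tfrac{13}9\right)\sigma\bar v . \label{U}
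\end{align}

\paragraph{Tensor equation.} From (\ref{jac1}), (\ref{eqP}) and (\ref{reg}),
\begin{align}
\Sigma^{(3)}&=-D^2\sigma\int_r^\infty g_2\,dr-2iE\,\omega D\sigma+\delta X,\nonumber\\
P^{(3)\prime}&=-r^2g_2D^2\sigma+2i(F-r/q)\,\omega D\sigma-\tfrac43r^2gS\sigma-\tfrac23\delta v,\nonumber\\
P^{(3)}(1)&=\Sigma^{(3)}(1)+(R_h^2)^{(2)}\sigma .
\end{align}
Substituting in $\Pi^{(3)}=D^2\sigma+2i\omega D\sigma-P^{(3)}(1)-\fp{P^{(3)\prime}}$ gives (\ref{pi3}).

The definition of $P$ gives $\Delta s^{(3)}=P^{(3)}-r^2\Sigma^{(3)}-2rR^{(2)}\sigma-(R^2V)^{(2)}g\sigma$. The $\delta^2\omega$ terms cancel, leaving
\begin{gather}
s^{(3)}=\frac23\Big(\frac G{r^2}-\frac1{rq}\Big)\delta v+\frac{r+2}{3rq^2}K\sigma+s_*S\sigma+\dots,\nonumber\\
s_*=(gj)'+gj'-\frac{7r+2}{9rq^2}+\frac{(2r+1)(2G+E)}{3rq^2}+\frac{2(B-E)}{3\Delta}. \label{s3}
\end{gather}
The dots stand for multiples of $D^2\sigma$, $\omega D\sigma$ and $\omega^2\sigma$. At the next order these contribute only to terms of the form $\omega^jK^kD^n\sigma$, which we find first.

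\subsection{Uniform vorticity to all orders}

Take $\omega$ and $K$ constant and $a=\theta=0$. Work to linear order in a shear with $\db\sigma=0$ and $D\sigma=z\sigma$. Such flows exist locally: one perturbs the transverse metric by a traceless tensor annihilated by $\db$, which changes neither $\omega$ nor $K$. They obey (\ref{eom}), and the only monomials in (\ref{pi3}) and (\ref{pi4}) that survive on them are the $\omega^jK^kD^n\sigma$.

Equations (\ref{jac2}) and (\ref{eqR})--(\ref{eqV}) are solved exactly by
\[
Y=\cA=\Theta=0,\qquad R^2=r^2+\omega^2,\qquad \cK=K/R^2,\qquad R^2V=\Delta_{\rm NUT} .
\]
What remains is $\Sigma'=zs$ and $P'=2i\omega\Sigma-zR^2s$. The ratio $\zeta=P/\Sigma$ therefore obeys a flow equation of the type used in \cite{il},
\begin{equation}
\zeta'=2i\omega+z\,\frac{(r^2+\omega^2)^2-\zeta^2}{\Delta_{\rm NUT}},\qquad \zeta(r_h)=r_h^2+\omega^2 . \label{riccati}
\end{equation}
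As explained in section 3, for these flows the Landau condition and the relation $\Pi=-[P]_0+L$ hold without remainder. At large $r$ we have $\Sigma=\sigma(1+z/r+\dots)$ and $\zeta=(z+2i\omega)r+[\zeta]_0+\dots$, so
\begin{equation}
\Pi=-[\zeta]_0\,\sigma .
\end{equation}

Expand $\zeta=\sum z^n\zeta_n$. The first term is $\zeta_0=r_h^2+\omega^2+2i\omega(r-r_h)$, which proves (\ref{resum}). The others vanish at $r_h$ and satisfy
\begin{gather*}
\Delta_{\rm NUT}\,\zeta_1'=r^4-r_h^4-4i\omega(r-1)+\omega^2(r-1)(6r-2)+\cO(\partial^3),\\
\Delta_{\rm NUT}\,\zeta_2'=-2\zeta_0\zeta_1,\qquad \Delta_{\rm NUT}\,\zeta_3'=-2\zeta_0\zeta_2-\zeta_1^2 .
\end{gather*}
Thus $\zeta_1=w-4i\omega b_1+\cO(\partial^2)$ and $\zeta_2=-2(b_1+b_2)+\cO(\partial)$. To integrate the term $r^4-r_h^4$, rescale $r$ by $r_h$. This turns $\Delta_{\rm NUT}$ into $r_h^4\,r(r-1)(q+K+6\omega^2)$ at the order needed. We find
\begin{align}
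-[\zeta_1]_0&=r_h(1-B)+\left(B+\tfrac23A\right)(K+6\omega^2)+4iB\omega+(2B-6A)\omega^2+\cO(\partial^3),\nonumber\\
-[\zeta_2]_0&=2(B+B_2)+4i\omega\left(A-B+\tfrac12B^2-2B_2\right)+\cO(\partial^2),\nonumber\\
-[\zeta_3]_0&=Z-4B_2-4B_3+\cO(\partial).
\end{align}
With $r_h=1-\frac13(K+6\omega^2)+\dots$, these reproduce the first line of (\ref{pi3}) and give the first line of (\ref{pi4}).

\subsection{Fourth order}

Expanding (\ref{reg}) about $r=1$ and integrating (\ref{jac1}), we have
\[
P(1)=R_h^2\,\Sigma(1)-(r_h-1)\left(\tfrac43D\sigma+2i\omega\sigma\right)+\cO(\partial^5),\qquad
\Sigma(1)=\sigma-\fp{\cD s+(M+\cA)Y}.
\]
Insert these and (\ref{eqP}) in $\Pi=L-P(1)-\fp{P'}$. Then $\Pi^{(4)}$ is the sum of the fourth-order parts of the eight expressions below. We write $\doteq$ for the fourth-order part, with the terms $\omega^jK^kD^n\sigma$ omitted.

\medskip\noindent
{\bf 1.} The local term is
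\[
L\doteq\tfrac23\left[\sigma(\db v-\delta\bar v)-2v^2+2iv\,\delta\omega+\delta^2S-D\delta v+3SD\sigma+\sigma DS-2i\omega S\sigma\right].
\]
{\bf 2.} The horizon term follows from (\ref{horizon}):
\begin{align*}
&(1-R_h^2)\Sigma(1)+(r_h-1)\left(\tfrac43D\sigma+2i\omega\sigma\right)\doteq-\left(\tfrac{14}9+\tfrac23C\right)fSD\sigma-\tfrac23\left(f^2-2+\tfrac83B\right)\sigma DS\\
&\hspace{32mm}+\left(\tfrac43C-\tfrac89\right)N\sigma+\left(\tfrac{13}9+\tfrac23A-\tfrac23B\right)S\left(\tfrac43D\sigma+2i\omega\sigma\right).
\end{align*}
{\bf 3.} The time derivatives of $s^{(2)}$ and $s^{(3)}$ give
\begin{align*}
\fp{(1+r^2)Ds+D\big((R^2-r^2)s\big)}\doteq{}&-2iA\,\sigma D\omega+\tfrac23(1-2B)D\delta v\\
&+\left(\tfrac19+\tfrac23B\right)\sigma DK+c_*D(S\sigma),
\end{align*}
where $c_*=\fp{(1+r^2)s_*+2rgj}$. We group $2rgj$ with the first term of $s_*$ and set $I=\fp{G/rq}$. The five terms of $s_*$ in (\ref{s3}) then contribute
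\begin{gather*}
\tfrac43B-\tfrac89,\qquad \tfrac13A+\tfrac43B-\tfrac89-\tfrac12B^2-\tfrac23I,\qquad \tfrac5{27}-\tfrac89A-\tfrac29B,\\
\tfrac16C^2+\tfrac19\ln3-\tfrac29,\qquad \tfrac43B_2+\tfrac13B^2+\tfrac23I .
\end{gather*}
The integral $I$ cancels, and $c_*=-\frac{49}{27}-\frac49A+\frac83B+\frac23Af+\frac43B_2$.

\medskip\noindent
{\bf 4.} For the rest of $\cD s$ we use (\ref{frame}), (\ref{wints}) and $\fp{(1+r^2)g\psi}=\fp{w\psi'}$:
\begin{align*}
\fp{(1+r^2)(\cD-D)s}\doteq{}&\bar W\delta\sigma+Wv+\sigma(\delta\bar W-\db W)\\
&-2Z\sigma(\bs D\sigma-\sigma D\bs)-8i\left(A-B+\tfrac12B^2\right)\omega S\sigma,
\end{align*}
where $W=\fp{(1+r^2)gX}=\left(\frac29-2A-\frac23B\right)v+\left(\frac12+A\right)i\delta\omega$.

\medskip\noindent
{\bf 5.} Since $2r^2\Theta-DR^2=2r^2(\theta+\xi N)+\cO(\partial^4)$,
\begin{align*}
\fp{(2r^2\Theta-DR^2)s}\doteq{}&\tfrac43\left(\tfrac12f^2-1+B+B_2\right)SD\sigma-\tfrac83if\,\omega S\sigma\\
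&-\tfrac23(1+A)(1-B)\,\sigma DS+\tfrac43(1-4A-B)N\sigma .
\end{align*}
{\bf 6.} With $U$ from (\ref{U}) and $\tilde U=\fp{FX'}=\left(\frac49-\frac23C\right)v+\left(\ln3-\frac12\right)i\delta\omega$,
\[
\fp{MY}\doteq\delta U+v\tilde U-\sigma\db\tilde U .
\]
{\bf 7.} Using $\fp{X}=(C-\frac13)v-i\delta\omega$ and $\fp F=1-\ln3$,
\begin{align*}
\fp{R^2M\cA-2i\omega\Sigma}\doteq{}&-\delta a^{(3)}+2i\left(C-\tfrac13\right)v\,\delta\omega+2(\delta\omega)^2\\
&+\tfrac23(1-\ln3)\left[v^2-\sigma\db v-\delta(\sigma\bar v)\right].
\end{align*}
{\bf 8.} The products of second-order vectors give
\[
\fp{\cA Y+\tfrac12r^2(\cA^2+Y^2)}\doteq\left(\tfrac43C-\tfrac29\right)v^2-i\left(\tfrac43+2C\right)v\,\delta\omega-2(\delta\omega)^2 .
\]

The quantity $a^{(3)}$ cancels between items 6 and 7. The logarithms discarded in items 3, 4, 5, 7 and 8 also cancel in the sum. Finally we substitute (\ref{elim}), together with
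\[
D\delta v=\delta\db D\sigma-\sigma\db v-2\sigma\delta\bar v-\bs\delta^2\sigma+v^2-3\bar v\,\delta\sigma+\cO(\partial^5),
\]
which follows from (\ref{comm}). Collecting monomials gives the last four lines of (\ref{pi4}), with the coefficients (\ref{coeffs}). For example, $\bs\delta^2\sigma$ has coefficient $\frac43$ in item 1, $-\frac23(1-2B)$ in item 3 and $\frac23\ln3-1$ in item 6, and these add up to $c_{10}$.

\section{Stress tensor}

\subsection{Boundary formulas}

It remains to derive (\ref{landau}) and (\ref{dict}). For a four-dimensional bulk, the stress tensor of \cite{bk} is proportional to the third Fefferman--Graham coefficient of the metric \cite{hss}. So is the leading term of the electric Weyl tensor, for any boundary metric \cite{mpt}. The unit normal to a surface of constant $r$ is $(n-\frac12Vl)/\sqrt V$, and the unit vector along $\cD$ is $(n+\frac12Vl)/\sqrt V$. Contracting the Weyl tensor with these vectors and normalizing on the uniform brane, we get
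\begin{equation}
T_{uu}=-2[\re\Psi_2]_3,\qquad T_{um}\propto\left[\bar\Psi_3+\tfrac12V\Psi_1\right]_2,\qquad \Pi=-\left[\bar\Psi_4+\tfrac14V^2\Psi_0\right]_1 .
\end{equation}

Since $\tau$ and $\varpi$ are of second order, equation (f) gives $T_{uu}=-[V]_1+\cO(\partial^4)$. This is the first condition in (\ref{landau}). Next, (c) and (i) give
\begin{equation}
\bar\Psi_3+\tfrac12V\Psi_1=-\tfrac12(MV+\cA V)'+\tfrac i2\Omega MV-\cD\bar\varpi+\tfrac12VY'+(\Theta+Vh)Y+P\bar Y/R^2 . \label{current}
\end{equation}
Through third order its $r^{-2}$ coefficient is $\frac12\left([\cA]_3+\delta[V]_0+D[Y]_2-[Y]_3\right)$. By (\ref{frame}), $[\cA]_3=-i\omega[Y]_2$, and we obtain the second condition.

For the stress, (b) and (j) give
\begin{equation}
-\bar\Psi_4-\tfrac14V^2\Psi_0=\frac{VP'-V'P}{2R^2}+i\Omega V\Sigma+\tfrac12(\cD+2\Theta)\Big(\Sigma+\frac P{R^2}\Big)-(M+2\cA-Y)\bar\nu . \label{electric}
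\end{equation}
Terms quadratic in $a$ and $\theta$ affect $\Pi$ only at fifth order, so we drop them. At large $r$, equations (\ref{radial})--(\ref{jac2}) and (\ref{eqR})--(\ref{eqP}) give $s\sim-\sigma/r^2$, $Y\sim\cA\sim a/r$, and
\begin{align*}
V&=r^2-2\theta r+\dots, & P&=(D\sigma+2\theta\sigma+2i\omega\sigma-\delta a)\,r+[P]_0+\dots,\\
\Sigma&=\sigma+(D\sigma-\delta a)/r+\dots, & 2\bar\nu&=ar-2i\omega a-\sigma\bar a-2\delta\theta+\dots,
\end{align*}
together with
\[
(\cD+2\Theta)\sigma=(D+2\theta)\sigma-(\bar a\,\delta\sigma+av+2\sigma\delta\bar a)/r+\dots .
\]
When acting on $\bar\nu$ we may use $M+2\cA-Y=\delta/r+(3v-2i\delta\omega-\sigma\db)/r^2+\dots$. The $1/r$ coefficient of (\ref{electric}) is then
\begin{align*}
\Pi={}&-[P]_0+i\omega(D\sigma-\delta a-2\theta\sigma)+(D+2\theta)(D\sigma+\theta\sigma+i\omega\sigma-\delta a)\\
&-\tfrac12(\bar a\,\delta\sigma+av+2\sigma\delta\bar a)+\tfrac12\delta(2i\omega a+\sigma\bar a+2\delta\theta)-\tfrac12(3v-2i\delta\omega-\sigma\db)a+\cO(\partial^5).
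\end{align*}
Eliminating $D\omega$ with (\ref{bianchi}) gives (\ref{dict}), and completes the derivation.

For the flows of section 2.7, $a$, $\theta$, $\cA$, $Y$ and $MV$ all vanish. Then $T_{uu}=-[V]_1$ exactly, (\ref{current}) is zero, and nothing was dropped from (\ref{electric}). This justifies the all-orders statements made there.

\subsection{Checks}

The following comparisons are not needed for the derivation, but they test different parts of it.

\paragraph{Dispersion relations.} Consider modes $e^{zt+ikx}$ in flat space. A shear mode has $i\omega=\sigma$ and $K=0$. Equations (\ref{eom}), (\ref{pi2}) and (\ref{pi3}) give
\[
z=-\tfrac13k^2-\tfrac1{162}\left(9+\sqrt3\pi-9\ln3\right)k^4+\dots,
\]
the known result \cite{diles}. A sound mode has $\omega=0$ and $K=-k^2\sigma/z$, so
\[
z^2+\frac{k^2}2=\frac{k^2z}3\left[-1+(1-B)z+2(B+B_2)z^2+\tfrac23k^2+c_1z^3+c_3k^2z+\frac{k^4}{6z}\right].
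\]
In units of $2\pi T$, the frequency is
\[
\mathfrak w=\frac{\mathfrak q}{\sqrt2}-\frac i4\mathfrak q^2+0.15547\,\mathfrak q^3+0.06769\,i\,\mathfrak q^4-0.01073\,\mathfrak q^5+\dots,
\]
in agreement with the quasinormal mode calculation of \cite{aabgt}. The last term depends on $\Pi^{(4)}$.

\paragraph{Rigid rotation.} Let a fluid in flat space rotate in equilibrium with angular velocity $\Omega_0$, with $4\pi T/3$ equal to its Lorentz factor $\gamma$. In the rescaled metric $\sigma=0$, $\omega^2=\Omega_0^2\gamma^2$, $K=\Omega_0^2(1-6\gamma^2)$ and $\delta^2\omega=0$. Our $\Pi$ therefore vanishes, as expected from the perfect-fluid form of the Kerr--AdS stress tensor \cite{blmms,dfr}.

\paragraph{Horizon focusing.} The generators of the event horizon must obey the Raychaudhuri equation, which we have not used. To the required order, the horizon lies at $r_E=r_h+\frac23Dr_h$. It has area density $R^2(r_E)$, surface gravity $\frac12V'(r_E)$, and shear
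\[
\Sigma(1)-\tfrac23D\big((r_h-1)\sigma\big)-\delta^2r_h .
\]
Its expansion contains $\Pi$ through (\ref{eom}). Substitution shows that the equation holds identically through fourth order, which tests all seven coefficients in (\ref{pi3}). At fifth order, the terms with three factors of shear and two transverse derivatives, taken modulo total divergences, require
\[
c_8+c_9+2c_{10}-c_{12}-3c_3=4B,\qquad 2c_3+2c_{10}+c_{11}-c_{12}=-\tfrac83B .
\]
The coefficients (\ref{coeffs}) satisfy both relations.

\end{document}
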